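# A short proof that extendable automorphisms of the genus-two surface extend standardly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Funayoshi and Koda proved that if an automorphism of the closed genus-two surface extends over $S^3$ for some embedding, then it extends for an embedding as a Heegaard surface. We give a short proof that uses neither the classification of essential annuli in handlebody exteriors nor the classification of periodic maps. It shows more: one Heegaard embedding works for all the automorphisms that extend over a given embedding.

## 1. Introduction

We work in the PL category, and homeomorphisms may reverse orientation. Let $\Sigma$ be the closed orientable surface of genus two, and let $\mathrm{Mod}(\Sigma)$ be the group of isotopy classes of its homeomorphisms.

A homeomorphism $f$ of $\Sigma$ *extends over* an embedding $\iota:\Sigma\to S^3$ if $\hat f\iota=\iota f$ for some homeomorphism $\hat f$ of $S^3$. The map $\hat f$ may exchange the two sides of $\iota(\Sigma)$. Whether $f$ extends depends only on its isotopy class, and the classes that extend form a subgroup $G(\iota)\le \mathrm{Mod}(\Sigma)$. An embedding is *standard* if both sides are handlebodies.

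**Theorem (Funayoshi–Koda [FK]).** *A homeomorphism of $\Sigma$ that extends over some embedding in $S^3$ extends over a standard embedding.*

We prove the following stronger form, in which the standard embedding does not depend on the homeomorphism.

**Theorem 1.** *For every embedding $\iota:\Sigma\to S^3$ there is a standard embedding $\iota'$ with $G(\iota)\subseteq G(\iota')$.*

### Previous work

The proof in [FK] is the only earlier proof I know. It reduces to a handlebody with boundary-irreducible, atoroidal exterior. It then shows that $f$ has finite order by going through the Koda–Ozawa classification of essential annuli [KO] type by type. That analysis uses results on Eudave-Muñoz knots, the genus-two Goeritz group, knot tunnels, and homeomorphisms that are Dehn twists on the boundary. Finally it quotes the classification of extendable periodic maps of $\Sigma$ by Guo, Wang, Wang and Zhang [GWWZ].

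The periodic case has since been settled in every genus, again by classification, by Ni, Wang and Wang [NWW] and by Wang and Wang [WW]. We do not address higher genus.

### What is new

Our proof uses none of these results, no reduction to the atoroidal case, and no Nielsen realization. Apart from textbook facts, it needs only Theorems B and J below. These are the general 3-manifold tools that [FK] also uses. There are three steps.

1. Re-embed so that one side is a handlebody and the other is a handlebody or has incompressible boundary (§3). This is the opening step of [FK], and we reprove it.
2. Reduce to the case where $G(\iota)$ is finite (§4). A parity argument in homology, Lemma 4, replaces the analysis of annulus types.
3. Prove the theorem for finite $G(\iota)$ (§5). Shortest meridians and linking numbers give an invariant standard Heegaard diagram. This replaces the classification of periodic maps.

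To my knowledge, the arguments of Steps 2 and 3 and the uniform statement of Theorem 1 are new. Borrowed ingredients are credited where they occur.

## 2. Conventions and quoted results

A *curve* on $\Sigma$ is an essential simple closed curve, usually taken up to isotopy. Two curves *cross* if they cannot be isotoped to be disjoint. With a suitable sign for the intersection form, the Dehn twist $T_c$ acts on $H_1(\Sigma)$ by
$$T_c^n(x)=x+n\langle x,c\rangle c. \tag{1}$$

We identify $\Sigma$ with its image in $S^3$ and write $G=G(\iota)$. The two sides $M_1,M_2$ are irreducible, by Alexander's theorem. Let $L_j$ be the kernel of $H_1(\Sigma)\to H_1(M_j)$. The intersection form vanishes on each $L_j$, and Mayer–Vietoris gives $H_1(\Sigma)\cong H_1(M_1)\oplus H_1(M_2)$. Hence
$$H_1(\Sigma)=L_1\oplus L_2,\qquad H_1(M_j)\cong\mathbb Z^2. \tag{2}$$

In the next two statements, $M$ is a compact orientable irreducible 3-manifold with $\partial M=\Sigma$.

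**Theorem B** (Bonahon [Bo, Theorem 2.1]). *There is a compression body $W\subset M$ with outer boundary $\Sigma$, unique up to isotopy, such that $\overline{M\setminus W}$ has incompressible boundary.*

Here the inner boundary of a compression body contains no spheres, and it may be empty.

**Theorem J** (Jaco–Shalen [JS], Johannson [Jo]). *Suppose $\Sigma$ is incompressible in $M$.*

**(a)** *$M$ has a characteristic submanifold $C$, which every homeomorphism of $M$ preserves up to isotopy. Its frontier consists of incompressible annuli and tori. Each component is a Seifert fibred space meeting $\Sigma$ in annuli, or an $I$-bundle meeting $\Sigma$ in its $\partial I$-bundle. Every essential annulus can be isotoped into $C$. If it lies in an $I$-bundle over a surface of negative Euler characteristic, it can be isotoped to be a union of fibres.*

**(b)** *The twists along essential annuli and tori generate a subgroup of finite index in the mapping class group of $M$.*

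For (a) see [Jo, §§5, 9, 10]. Part (b) is [Jo, Corollary 27.6].

A twist along a torus is the identity on $\Sigma$. A twist along an annulus with boundary $a\cup b$ restricts to a power of $T_aT_b^{-1}$. The exponents are opposite because the two ends of a product neighbourhood of the annulus receive opposite boundary orientations.

## 3. Re-embedding

**Lemma 2.** *Let $X\subset S^3$ be a disjoint union of compact 3-manifolds $X_1,\dots,X_k$, each bounded by a single torus and with interior disjoint from $\Sigma$. Suppose that every element of $G$ is induced by a homeomorphism of $(S^3,\Sigma)$ preserving $X$. Then the $X_i$ can be replaced by solid tori so that the ambient manifold is again $S^3$ and every element of $G$ still extends.*

*Proof.* Let $l_i$ be the unique slope on $\partial X_i$ that is null-homologous in $X_i$. One at a time, replace each $X_i$ by a solid torus with meridian $l_i$. If $X_i$ is a solid torus, nothing changes. Otherwise its complement is a solid torus, by Alexander's torus theorem, and $l_i$ is a longitude of that complement. So each replacement yields $S^3$.

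A homeomorphism preserving $X$ permutes the slopes $l_i$. Its restriction to $\overline{S^3\setminus X}$ therefore extends over the new solid tori. ∎

**Proposition 3.** *After a re-embedding that can only enlarge $G$, one side of $\Sigma$ is a handlebody, and the other is a handlebody or has incompressible boundary.*

*Proof.* For each side $M_j$ in which $\Sigma$ is compressible, take the compression body $W_j$ of Theorem B. Since $\Sigma$ has genus two, the inner boundary of $W_j$ consists of at most two tori. Tori separate $S^3$, so each component of $\overline{M_j\setminus W_j}$ is bounded by a single torus.

Let $X$ be the union of all these components. By uniqueness, every homeomorphism of $(S^3,\Sigma)$ can be isotoped to preserve $X$, whether or not it exchanges the sides. Apply Lemma 2. Each side with compressible boundary becomes a handlebody, and any other side is unchanged. At least one side has compressible boundary, because $S^3$ is simply connected. ∎

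## 4. Reduction to a finite group

**Lemma 4.** *Let $c_1,c_2,c_3$ be a pants decomposition of $\Sigma\subset S^3$, and let*
$$h=T_{c_1}^{n_1}T_{c_2}^{n_2}T_{c_3}^{n_3},\qquad n_1+n_2+n_3=0.$$
*If $h$ extends to a homeomorphism of $S^3$ preserving each side, then $n_1=n_2=n_3=0$.*

*Proof.* The map $h$ preserves $L_1$ and $L_2$. So for $x\in L_1\cup L_2$, formula (1) gives
$$0=\langle x,h(x)\rangle=\sum_i n_i\langle x,c_i\rangle^2 .$$
Suppose the $n_i$ are not all zero, and divide this identity by their greatest common divisor. The new coefficients sum to zero and are not all even. So exactly two are odd, say the first two.

Reducing mod 2 gives $\langle x,c_1+c_2\rangle\equiv0$ for all $x\in L_1\cup L_2$. By (2) this holds for all $x\in H_1(\Sigma)$. Thus $[c_1]=[c_2]$ in $H_1(\Sigma;\mathbb Z/2)$.

But the mod 2 classes of a pants decomposition in genus two are either $u,v,0$ or $u,v,u+v$, with $u,v$ independent. They are distinct, a contradiction. ∎

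**Proposition 5.** *Suppose $S^3=V\cup_\Sigma M$, where $V$ is a handlebody and $\Sigma$ is incompressible in $M$. Then either $G$ is finite, or $G\subseteq G(\iota')$ for some standard embedding $\iota'$.*

*Proof.* The sides are not homeomorphic, so no homeomorphism exchanges them. Call an essential annulus in $M$ *active* if its two boundary curves $a,b$ are not isotopic in $\Sigma$. Let $\mathcal T\le\mathrm{Mod}(\Sigma)$ be generated by the classes $T_aT_b^{-1}$ of the active annuli. By Theorem J(b), $\mathcal T$ has finite index in the group of classes that extend over $M$. Hence $G\cap\mathcal T$ has finite index in $G$.

**Case 1: no two boundary curves of active annuli cross.** Then all these curves belong to one pants decomposition. Every element of $\mathcal T$ is a product of twists about its curves with exponent sum zero. Lemma 4 gives $G\cap \mathcal T=1$, so $G$ is finite.

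**Case 2: two active annuli $A,A'$ have crossing boundary curves.** Isotope $A$ and $A'$ into $C$. They lie in the same component $E$. Two curves in an annulus cannot cross, so $E$ is an $I$-bundle over a surface $B$ with $\chi(B)<0$.

The surface $E\cap\Sigma$ double covers $B$ and has no complementary discs in $\Sigma$. Hence $2\chi(B)\ge\chi(\Sigma)=-2$, and $\chi(B)=-1$. Also $\partial B\ne\emptyset$, since otherwise $B$ would be a closed non-orientable surface embedded in $S^3$.

*Claim: $B$ is a one-holed torus.* We may take $A,A'$ to be the preimages of two-sided simple closed curves $\gamma,\gamma'\subset B$ in minimal position. These intersect. Neither cuts off a disc or an annulus, since then they could be made disjoint. Neither cuts off a Möbius band, since its preimage in $\Sigma$ would be an annulus joining the two boundary curves of $A$ or $A'$. As $\chi(B)=-1$, both curves are therefore non-separating.

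Cutting $B$ along either curve gives a connected surface with $\chi=-1$ and at least three boundary circles, that is, a pair of pants. So $B$ is a one-holed torus or a one-holed Klein bottle.

Cut along $\gamma$. Then $\gamma'$ becomes a family of disjoint essential arcs with equally many endpoints on the two copies of $\gamma$. An arc with both ends on one copy would force an arc with both ends on the other, and two such arcs must meet. So $\gamma'$ always passes through $\gamma$ in the same direction, and it has nonzero algebraic intersection with the co-oriented curve $\gamma$.

If $B$ were a one-holed Klein bottle, the pair of pants obtained by cutting along $\gamma'$ would give $2[\gamma']=\pm[\partial B]$ in $H_1(B)$. This is impossible, because $\partial B$ misses $\gamma$. The claim follows.

Thus $E=B\times I$, the surface $\overline{\Sigma\setminus E}$ is an annulus, and $X=\overline{M\setminus E}$ is bounded by a torus. No other component of $C$ meets $\Sigma$ in a surface of negative Euler characteristic. So every homeomorphism of $(S^3,\Sigma)$ can be isotoped to preserve $E$, and hence $X$.

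Use Lemma 2 to replace $X$ by a solid torus $X'$. The side $V$ is unchanged. The other side becomes $M'=E\cup X'$, glued along the annulus $\partial B\times I$. The core of this annulus is null-homologous in $E$ and represents some $p\in H_1(X')=\mathbb Z$. Hence
$$H_1(M')\cong\mathbb Z^2\oplus\mathbb Z/p\mathbb Z .$$
By (2), $p=\pm1$. So the annulus is longitudinal in $X'$, and $M'\cong B\times I$ is a handlebody. The new embedding is standard. ∎

For related uses of these tools, see Baroni [Ba], who studies the boundary action of Johannson's twists for algorithmic purposes. The $I$-bundles that occur in atoroidal exteriors were listed by Y.-S. Wang; see [KOW, §1].

## 5. Finite groups

In this section one side of $\Sigma\subset S^3$ is a handlebody $V$. We assume that $G$ is finite and that its elements extend to homeomorphisms of $(S^3,V)$.

A *meridian* is a curve bounding a disc in $V$. By Dehn's lemma, this is the same as a curve that is null-homotopic in $V$.

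The next lemma can also be read off from the tree of Cho and McCullough [CM]. We prove it directly by the classical exchange argument for shortest curves.

**Lemma 6.** *$G$ preserves a set of two or three disjoint, pairwise non-isotopic, non-separating meridians.*

*Proof.* Fix a hyperbolic metric on $\Sigma$. For a curve $c$, let $\ell(c)$ be the sum, over $g\in G$, of the lengths of the geodesics representing $g(c)$. This function is $G$-invariant, and only finitely many curves have $\ell$ below any given bound.

Call a meridian *tight* if its class in $H_1(\Sigma;\mathbb Z/2)$ is not in the span of the classes of meridians with strictly smaller $\ell$. Tight meridians are non-separating, and $G$ permutes them. By induction on $\ell$, their classes span the same two-dimensional space as the classes of all meridians. So there are at least two. It remains to show that no two cross, for then there are at most three.

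Suppose tight meridians $c,c'$ cross, and realize them as geodesics. A pair of curves in minimal position is unique up to ambient isotopy [FM, Lemma 2.9]. So each $g\in G$ has a representative $\bar g$ taking both $c$ and $c'$ to geodesics. For a subarc $\alpha$ of $c$ or $c'$, put
$$\ell(\alpha)=\sum_{g\in G}\operatorname{length}(\bar g(\alpha)).$$

Choose transverse discs $D,D'\subset V$ bounded by $c,c'$. The endpoints of each arc of $D\cap D'$ divide $c$ into two subarcs and $c'$ into two subarcs. Among all these subarcs choose $\alpha$ with least $\ell$. By symmetry assume $\alpha\subset c$. Let $\delta$ be the corresponding arc of $D\cap D'$, and let $\beta_1,\beta_2$ be the corresponding subarcs of $c'$.

The interior of $\alpha$ misses $c'$. Indeed, an arc of $D\cap D'$ starting there cannot cross $\delta$, so it would cut off a shorter subarc. Thus $c_i=\alpha\cup\beta_i$ is a simple closed curve for $i=1,2$. It is essential because geodesics form no bigons. It is a meridian because $\alpha$ and $\beta_i$ are both homotopic to $\delta$ in $V$, relative to their endpoints.

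Each $\bar g(c_i)$ is a broken geodesic with corners, so
$$\ell(c_i)<\ell(\alpha)+\ell(\beta_i)\le \ell(\beta_1)+\ell(\beta_2)=\ell(c').$$
Since $[c']=[c_1]+[c_2]$ mod 2, this contradicts the tightness of $c'$. ∎

We now use the embedding to choose dual curves. For $x,y\in H_1(\Sigma)$, let $\operatorname{lk}(x,y)$ be the linking number of $y$ with a copy of $x$ pushed into $V$. Elements of $G$ preserve this pairing up to sign. A meridian $m$ bounds a disc in $V$, so $\operatorname{lk}(m,y)=0$ and $\operatorname{lk}(x,m)=\pm\langle x,m\rangle$. With (1) this gives
$$\operatorname{lk}(T_m^nx,T_m^ny)=\operatorname{lk}(x,y)\pm n\langle x,m\rangle\langle y,m\rangle. \tag{3}$$

**Proposition 7.** *Under the assumptions of this section, $G\subseteq G(\iota')$ for some standard embedding $\iota'$.*

*Proof.* We first construct a $G$-invariant multicurve $\Lambda$ dual to the meridians of Lemma 6.

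**Three meridians $m_1,m_2,m_3$.** They cut $\Sigma$ into two pairs of pants, each bounded by all three. Call three disjoint curves $\lambda_1,\lambda_2,\lambda_3$ a *dual system* if $\lambda_i$ misses $m_i$ and meets each other $m_j$ once.

A dual system meets each pair of pants in three arcs, one joining each pair of boundary circles. Such arcs are unique up to isotopy, and a dual system is obtained by joining corresponding arcs across the $m_i$. So dual systems exist, and they are exactly the images of any one of them under the maps $T_{m_1}^{n_1}T_{m_2}^{n_2}T_{m_3}^{n_3}$.

Let $\{i,j,k\}=\{1,2,3\}$. By (3), $T_{m_k}$ changes $\operatorname{lk}(\lambda_i,\lambda_j)$ by $\pm1$ and leaves the other two pairwise linking numbers unchanged. Hence exactly one dual system $\Lambda$ has all three linking numbers zero. By uniqueness it is $G$-invariant. (This normalization is the one used for theta-curves in [KSWZ].)

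**Two meridians $m_1,m_2$.** Their discs cut $V$ into a ball and $\Sigma$ into a four-holed sphere $S$. So every curve in $S$ is a meridian.

Suppose a curve $s\subset S$ separates $\Sigma$. It cuts $\Sigma$ into one-holed tori $F_1\supset m_1$ and $F_2\supset m_2$. Choose curves $\lambda_i\subset F_i$ meeting $m_i$ once. Each $\lambda_i$ is unique up to powers of $T_{m_i}$. By (3),
$$\nu(s)=\operatorname{lk}(\lambda_1,\lambda_2)\bmod 2$$
depends only on $s$, and $\nu(gs)=\nu(s)$ for $g\in G$.

We claim that $G$ fixes some such $s$. Recall that the non-peripheral curves of $S$ are the vertices of the Farey tessellation, with edges joining curves that meet twice. It has the following standard properties.

- Its dual graph is a tree.
- The vertices of a triangle realize the three partitions of $\partial S$ into two pairs. So exactly one of them separates $\Sigma$.
- If two triangles share an edge and $m$ is an endpoint of that edge, then their remaining vertices differ by $T_m^{\pm1}$.

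A finite group acting on a tree preserves a vertex or an edge. So $G$ preserves a triangle or a pair of adjacent triangles, and hence the set of their separating vertices. If this set has one element, the claim holds.

Otherwise the set is $\{s,s'\}$ with $s'=T_m^{\pm1}(s)$, where $m\subset S$ is a non-peripheral curve that does not separate $\Sigma$. Then $[m]=[m_1]+[m_2]$ mod 2, so both $\langle\lambda_i,m\rangle$ are odd. Since $T_m$ fixes $m_1$ and $m_2$, we may compute $\nu(s')$ from the curves $T_m^{\pm1}(\lambda_i)$. Formula (3) gives $\nu(s')\ne\nu(s)$. So $G$ cannot exchange $s$ and $s'$, which proves the claim.

Take a $G$-invariant $s$. By (3), there is exactly one choice of each $\lambda_i$ with $\operatorname{lk}(\lambda_i,\lambda_i)=0$. For these choices, $\Lambda=\lambda_1\cup\lambda_2$ is $G$-invariant.

**The standard embedding.** In both cases, each of $\lambda_1,\lambda_2$ meets one of $m_1,m_2$ once and misses the other, and they meet different meridians. So 2-handles attached to $V$ along $\lambda_1,\lambda_2$ cancel its two 1-handles. Adding a 3-handle gives a Heegaard splitting $S^3=V\cup_\Sigma W$.

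The components of $\Lambda$ bound disjoint discs that cut $W$ into balls. (If $\lambda_3$ is present, it lies on the ball obtained by cutting $W$ along the first two discs.) Each element of $G$ has a representative preserving $\Lambda$. By coning, this representative extends over the discs and then over the balls, hence over $W$. It extends over $V$ by assumption. So every element of $G$ extends over this standard embedding. ∎

## 6. Proof of Theorem 1

By Proposition 3 we may assume that one side of $\Sigma$ is a handlebody $V$, and that the other side $M$ is a handlebody or has incompressible boundary. If $M$ is a handlebody, the embedding is standard. Otherwise every homeomorphism of $(S^3,\Sigma)$ preserves $V$. By Proposition 5, either the conclusion holds or $G$ is finite. In the latter case Proposition 7 gives the conclusion. ∎
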